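# Bulk-robust network design is one hitting set problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chekuri and Jain gave an $\tilde O(k^2\log^2 n)$-approximation for bulk-robust survivable network design with failure sets of size at most $k$. We give a short proof of the stronger ratio $O(k\log^2 n)$. It uses one random tree, one parity observation and one run of greedy hitting set. It needs no augmentation phases, no cut-cover lemma and no low-stretch spanning trees. The same observation proves their group-connectivity theorem without Räcke trees, and improves its ratio by a factor of $k^3\log^2 n$.

## 1. Introduction

Let $G=(V,E)$ be an undirected graph with $n\ge2$ vertices and edge costs $c\ge0$. A *requirement* is a triple $(F,u,v)$ with $F\subseteq E$ and $u,v\in V$. A set $H\subseteq E$ *satisfies* it if $H\setminus F$ contains a $u$–$v$ path.

An instance of **Bulk-SNDP** of width $k\ge1$ is a list of $N$ distinct requirements, each with $|F|\le k$ and each satisfied by $E$. The goal is a cheapest $H$ satisfying them all, and its cost is denoted OPT. A scenario $(F,\mathcal K)$ in the notation of [CJ] gives one requirement for each pair in $\mathcal K$.

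In **Group Bulk-SNDP**, a requirement $(F,L,R)$ has disjoint sets $L,R\subseteq V$ and asks for a path from $L$ to $R$ in $H\setminus F$. Let $r$ be the number of distinct pairs $(L,R)$.

As in [CJ], we assume $|E|\le n^2$. Thus $N\le n^{O(k)}$ for vertex pairs, and $N\le r\,n^{O(k)}$ for groups.

### Previous results

Adjiashvili, Stiller and Zenklusen [ASZ] introduced the model and obtained ratio $O(k^2\log n)$ for a single pair. To my knowledge, the best results and the simplest proofs for general instances are those of Chekuri and Jain [CJ].

* **Their main general theorem** is a randomized $\tilde O(k^2\log^2n)$-approximation for Bulk-SNDP in time $n^{O(k)}$. The proof [CJ, §4] runs $k$ augmentation phases. Each phase samples a low-stretch spanning tree and solves a hitting set problem. The analysis rests on the cut-cover lemma of Gupta, Krishnaswamy and Ravi [GuKR].
* **For groups** they obtain ratio $O((\log r+k\log n)\,k^3\log^6n)$ in expected polynomial time. This is a separate proof [CJ, §5]. It uses augmentation, Räcke trees and the shattered-component analysis of Chen, Laekhanukit, Liao and Zhang [CLLZ].

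Their constant-factor results for special cases of flexible connectivity are independent of these theorems and are not treated here.

### New results

**Theorem 1.** Bulk-SNDP has a randomized algorithm that runs in time $2^k\,\mathrm{poly}(n,N)\le n^{O(k)}$, always returns a feasible solution, and has expected cost
$$O((k+\log N)\log n)\cdot\mathrm{OPT}\ \le\ O(k\log^2n)\cdot\mathrm{OPT}.$$

**Theorem 2.** Group Bulk-SNDP has a randomized algorithm that runs in expected polynomial time and always returns a feasible solution. Its expected cost is at most
$$O((k+\log N)\log^4 n)\ \le\ O((\log r+k\log n)\log^4n)$$
times the optimum of the cut LP.

Section 2 is the whole proof of Theorem 1. It uses two textbook tools: greedy hitting set and the tree embedding of Fakcharoenphol, Rao and Talwar [FRT]. The embedding is proved in the appendix for completeness. Sections 3 and 4 give Theorem 2 and the consequences for other fault models.

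### Credit for ideas

Buying cycles chosen by a hitting set algorithm is due to [GuKR]. Parity tests for cuts underlie cycle-space sampling [PT] and fault-tolerant connectivity labels [DP].

The closest work is by Hajiaghayi and Seddighin [HS], on online network design with uniform faults. They define parity cuts from a spanning tree and use them to repair minimum separators one at a time. They note that their method needs trees made of input edges, rather than the trees of [FRT]. Our sets $X_B$ extend their parity cuts. We add three observations:

1. Parity can be counted along walks, so the tree need not be a subgraph of $G$.
2. At most $2^k$ cuts, all fixed in advance, suffice for a requirement. No minimal separators or phases are needed.
3. The same cuts reduce the group problem to hitting sets and fault-free connectivity on a tree.

## 2. Proof of Theorem 1

Write $\delta(X)$ for the set of edges of $G$ with exactly one end in $X$. Say that $X$ *separates* $a$ and $b$ if it contains exactly one of them. Assume $G$ is connected. Otherwise, use a separate tree and root in each component; nothing else changes.

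### The tree

A *routing tree* is a tree $T$ with at most $2n$ nodes, including all of $V$. Every node is *located* at a vertex of $G$, and each $v\in V$ is located at itself.

For each tree edge $f$, fix a shortest path $P_f$ in $G$ between the locations of its ends. For $a,b\in V$, concatenating the paths $P_f$ along the tree path from $a$ to $b$ gives an $a$–$b$ walk $W_{ab}$ in $G$. Its cost $c(W_{ab})$ counts edges with multiplicity.

**Tree embedding [FRT].** One can sample a routing tree in polynomial time such that $\mathbb E\,c(W_{ab})\le O(\log n)\,\mathrm{dist}_G(a,b)$ for all $a,b\in V$.

For an edge $e=ab$, let $Z_e$ consist of $e$ and the edges of $W_{ab}$. Put $w(e)=c(e)+c(W_{ab})$. Then
$$c(Z_e)\le w(e)\qquad\text{and}\qquad \mathbb E\,w(e)\le O(\log n)\,c(e).\tag{1}$$

### The parity observation

Fix a root $\rho\in V$. For $B\subseteq E$, define
$$X_B=\{a\in V:\ W_{\rho a}\text{ makes an odd number of steps along edges of }B\}.$$

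**Lemma 3.** Let $H\subseteq E$, $U\subseteq V$ and $B=\delta(U)\cap H$. If the walk $W_{ab}$ lies in $H$, then $X_B$ separates $a$ and $b$ if and only if $U$ does.

*Proof.* The tree path from $a$ to $b$ is the symmetric difference of the tree paths from $\rho$ to $a$ and from $\rho$ to $b$. So $X_B$ separates $a$ and $b$ exactly when $W_{ab}$ makes an odd number of steps along $B$. Since $W_{ab}$ lies in $H$, these are precisely its steps into or out of $U$. ∎

### The algorithm

1. Sample a routing tree.
2. For every requirement $(F,u,v)$ and every $B\subseteq F$ such that $X_B$ separates $u$ and $v$, list the set $\delta(X_B)\setminus F$.
3. Using weights $w$, greedily find $A\subseteq E$ that meets every listed set.
4. Output the union $H$ of the sets $Z_e$ for $e\in A$ and the walks $W_{uv}$ for all requirements $(F,u,v)$.

There are at most $2^kN$ listed sets, which gives the running time.

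**Cost.** Fix an optimal solution $E^*$. For each requirement, $E^*$ contains a $u$–$v$ path avoiding $F$, so $E^*$ meets every listed set. Greedy hitting set on $M$ sets is a $(1+\ln M)$-approximation [Ch]. Hence
$$w(A)\le(1+\ln(2^kN))\,w(E^*).$$

Since $E^*$ connects $u$ to $v$, each edge of the tree path from $u$ to $v$ lies on the tree path between the ends of some edge of $E^*$. So all the walks $W_{uv}$ lie in $\bigcup_{e\in E^*}Z_e$, which costs at most $w(E^*)$. By (1),
$$\mathbb E\,c(H)\le(2+\ln(2^kN))\,\mathbb E\,w(E^*)\le O((k+\log N)\log n)\cdot\mathrm{OPT}.$$

**Feasibility.** Suppose $H$ fails a requirement $(F,u,v)$. Let $U$ be the set of vertices reachable from $u$ in $H\setminus F$. Then $v\notin U$, and $B=\delta(U)\cap H$ is a subset of $F$.

Since $W_{uv}$ lies in $H$, Lemma 3 shows that $X_B$ separates $u$ and $v$. So $\delta(X_B)\setminus F$ was listed, and it contains an edge $e=ab$ of $A$.

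Since $W_{ab}$ lies in $H$, Lemma 3 shows that $U$ separates $a$ and $b$. Thus $e$ is an edge of $H\setminus F$ leaving $U$, a contradiction. ∎

## 3. Groups: proof of Theorem 2

Even without faults, the group problem contains Group Steiner Tree. We use the standard rounding theorem for that problem.

**Group Steiner rounding (Garg, Konjevod and Ravi [GaKR]).** Given a rooted tree with at most $2n$ nodes and capacities $y_f\in[0,1]$, one can sample in polynomial time a subtree containing the root such that:

* each edge $f$ is included with probability at most $y_f$;
* each node set to which $y$ supports a unit flow from the root is met with probability $\Omega(1/\log n)$.

We need an unrooted version, of the kind used in [CGL]. It does not involve faults.

**Lemma 4.** Given a forest with at most $2n$ nodes and capacities $y\ge0$, one can sample in polynomial time an edge set $Q$ such that:

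* $\Pr[f\in Q]\le O(\log^3n)\,y_f$ for every edge $f$;
* for any disjoint node sets $L,R$ between which $y$ supports a unit flow, $Q$ contains an $L$–$R$ path with probability at least $1-\exp(-1/8)$.

*Proof.* In each tree, choose a node $z$ whose removal leaves components of at most half the size. Record that tree as $T_z$, rooted at $z$. Delete $z$ and recurse. This records at most $2n$ trees, and each edge lies in $O(\log n)$ of them. Every path lies in some $T_z$ and passes through $z$: take $z$ to be its first deleted node.

For each $z$ and each $j=0,\dots,\lceil\log_2 4n\rceil$, *activate* $(z,j)$ independently with probability $2^{-j}$. For each active pair, add to $Q$ the edges of $\Theta(\log n)$ independent group Steiner samples from $T_z$ with capacities $\min(1,2^jy)$. Each pair $(z,j)$ with $f\in T_z$ contributes $O(\log n)\,y_f$ to $\Pr[f\in Q]$. This proves the first claim.

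Decompose a unit $L$–$R$ flow into paths, and assign each path to a root $z$ as above. Let $\phi_z$ be the flow assigned to $z$. The roots with $\phi_z\ge1/(4n)$ carry total flow at least $1/2$. For each such root, choose $j$ with $\phi_z/2<2^{-j}\le\phi_z$.

Split its paths at $z$ and scale their flow by $1/\phi_z$. This shows that $\min(1,2^jy)$ supports a unit flow in $T_z$ from $z$ to $L$, and also one from $z$ to $R$. If $(z,j)$ is active, its samples therefore reach both sets with probability at least $1/2$, for a suitable constant in $\Theta(\log n)$.

So these roots succeed independently, each with probability at least $\phi_z/4$. They all fail with probability at most $\exp(-1/8)$. ∎

### The algorithm

Solve the cut LP: minimize $c\cdot x$ over $x\in[0,1]^E$ subject to
$$x(\delta(X)\setminus F)\ge1\quad\text{for all requirements }(F,L,R)\text{ and all }X\text{ with }L\subseteq X\subseteq V\setminus R.\tag{2}$$
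Minimum cut computations separate these constraints in polynomial time.

Sample a routing tree $T$. For a tree edge $f$, let $V_f$ be the vertices of $V$ on one side of $f$, and put $y_f=x(\delta(V_f))$. Exchanging the order of summation gives
$$\sum_f y_f\,c(P_f)=\sum_{e=ab\in E}x_e\,c(W_{ab})\le\sum_e x_e\,w(e).\tag{3}$$

Start with $H=\emptyset$ and perform $t=\lceil8\ln(2^{k+1}N)\rceil$ independent rounds of two steps.

* **(a)** For each edge $e$ independently, add $Z_e$ to $H$ with probability $x_e$.
* **(b)** Apply Lemma 4 to $T$ with capacities $3y$, and add $P_f$ to $H$ for every $f\in Q$.

By (1) and (3), $\mathbb E\,c(H)\le O(t\log^4n)\,c\cdot x$.

### Feasibility

Fix $T$ and a requirement $(F,L,R)$. Call a set $B\subseteq F$ *refuted* if $H$ contains either

1. $Z_e$ for some $e\in\delta(X_B)\setminus F$, or
2. $W_{uv}$ for some $u\in L$ and $v\in R$ that $X_B$ does not separate.

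**If every $B\subseteq F$ is refuted, then $H$ satisfies the requirement.** Suppose not. Let $U$ be the set reachable from $L$ in $H\setminus F$, so that $U\cap R=\emptyset$. The set $B=\delta(U)\cap H$ is contained in $F$, so it is refuted. Apply Lemma 3. In case 1, an edge of $H\setminus F$ leaves $U$. In case 2, $U$ does not separate $u\in L$ from $v\in R$. Both are impossible.

**Each round refutes a given $B$ with probability at least $1-\exp(-1/8)$.** If $x(\delta(X_B)\setminus F)\ge1/3$, then step (a) achieves case 1 with probability at least $1-\exp(-1/3)$.

Otherwise, use (2) and the max-flow min-cut theorem to obtain a unit $L$–$R$ flow in $G-F$ with capacities $x$. Decompose it into paths. The paths that use $\delta(X_B)$ carry less than $1/3$. So for some $Y\in\{X_B,\,V\setminus X_B\}$, the paths inside $Y$ carry at least $1/3$.

Reroute each of these paths along the tree path with the same ends. A path rerouted through $f$ used an edge of $\delta(V_f)$, so the load on $f$ is at most $y_f$. Hence $3y$ supports a unit flow in $T$ between $L\cap Y$ and $R\cap Y$. By Lemma 4, step (b) achieves case 2 with probability at least $1-\exp(-1/8)$.

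By a union bound, $H$ is infeasible with probability at most $2^kN\exp(-t/8)\le1/2$. Repeat the procedure from scratch until it returns a feasible set. The expected number of attempts is at most two, and conditioning on success at most doubles the expected cost. ∎

## 4. Flexible and relative network design

In **Flex-SNDP**, each edge is safe or unsafe. Pair $i$ must remain $p_i$-edge-connected after the deletion of any at most $q_i$ unsafe edges, where $p_i\le p$ and $q_i\le q$.

In **relative SNDP**, pair $i$ has a demand $k_i\le k$. For every $F$ with $|F|<k_i$, the pair must be connected in $H\setminus F$ whenever it is connected in $G-F$.

**Corollary 5.** The following randomized approximation ratios are achievable.

| Problem | Ratio | Time |
|---|---|---|
| Flex-SNDP | $O((p+q)\log^2n)$ | $n^{O(p+q)}$ |
| Relative SNDP | $O(k\log^2n)$ | $n^{O(k)}$ |
| Group Flex-SNDP | $O((\log r+(p+q)\log n)\log^4n)$ | expected $n^{O(q+1)}\mathrm{poly}(r)$ |
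| Group relative SNDP | $O((\log r+k\log n)\log^4n)$ | expected $n^{O(k)}\mathrm{poly}(r)$ |

*Proof.* The relative problems are by definition bulk instances of width at most $k$. A flexible demand says that the pair stays connected after deleting any $F_1\cup F_2$, where $F_1$ consists of at most $q_i$ unsafe edges and $F_2$ of at most $p_i-1$ arbitrary edges. This is a bulk instance of width at most $p+q$. Listing the requirements and applying Theorems 1 and 2 gives rows one, two and four.

For row three we avoid the list. The rounding in Section 3 needs only a vector $x$ satisfying (2), upper bounds on the width and on $N$, and a feasibility test. Minimize $c\cdot x$ over $x\in[0,1]^E$ subject to $x(\delta(X)\setminus F_1)\ge p_i$, for all $i$, all $F_1$ as above, and all cuts $X$ separating the two groups of pair $i$.

This LP is a relaxation of the problem. It implies (2) because $x(F_2)\le p_i-1$. Enumerating $F_1$ and computing minimum cuts gives both a separation oracle and a feasibility test within the stated time. ∎

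The first two ratios improve the bounds $\tilde O(q(p+q)\log^2n)$ and $\tilde O(k^2\log^2n)$ of [CJ]. Row three with $q=0$ and $p=k$ improves the ratio $O(k^2\log k\,\log^6n\,(k\log n+\log r))$ of [CLLZ] for group edge-connectivity. For the problem in row four, [CJ] state a weaker ratio in expected polynomial time even for unbounded $k$. I do not claim that running time.

## Appendix: the tree embedding

This is the argument of [FRT]. Write $d=\mathrm{dist}_G$. If all distances are zero, any tree on $V$ works. Otherwise, scale so that the least positive distance is $1$, and take the least $h$ such that $2^{h-1}$ is at least the diameter.

Order $V$ uniformly at random. Independently choose $\tau_i$ uniformly in $[2^{i-1},2^i)$ for $i=0,\dots,h$. For $a\in V$, let $a_i$ be the first vertex within distance $\tau_i$ of $a$.

Form a tree whose nodes are the distinct sequences $(a_i,\dots,a_h)$. Such a node is located at $a_i$, and for $i<h$ its parent is $(a_{i+1},\dots,a_h)$. The root $(a_h)$ is the same for all $a$. Attach each $a\in V$ as a leaf below $(a_0,\dots,a_h)$.

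We have $d(a,a_0)=0$ and $d(a_j,a_{j+1})\le3\cdot2^j$. So if $i$ is the largest index with $a_i\ne b_i$, then $c(W_{ab})\le12\cdot2^i$. If there is no such index, then $c(W_{ab})=0$.

Fix $a,b$, and list the vertices as $z_1,\dots,z_n$ by increasing distance from $\{a,b\}$. Let $I_j$ be the interval between $d(z_j,a)$ and $d(z_j,b)$. Its length is at most $d(a,b)$.

Suppose $a_i\ne b_i$, and let $z_j$ be the earlier of these two vertices in the random order. Then $z_j$ is within $\tau_i$ of exactly one of $a,b$, so $\tau_i\in I_j$. Also $z_j$ comes first among $z_1,\dots,z_j$, an event of probability $1/j$ that is independent of $\tau_i$. Therefore
$$\mathbb E\,c(W_{ab})\le\sum_{i=0}^h12\cdot2^i\sum_{j=1}^n\frac1j\cdot\frac{|I_j\cap[2^{i-1},2^i)|}{2^{i-1}}\le24(1+\ln n)\,d(a,b).$$

Finally, splice out every non-root node that has exactly one child. At most $2n$ nodes remain, and by the triangle inequality no $W_{ab}$ becomes more expensive. ∎
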